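\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\La}{\mathscr{L}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Br}{Br}

\title{Generic shifts over virtually free groups are isolated}
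\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Pavlov and S.~Schmieding described the generic $\Z$-shift by proving that isolated points are dense in the space of $\Z$-shifts, and they raised the problem of genericity over other groups. We solve this problem for every finitely generated virtually free group $G$. Isolated points are dense in the space of $G$-shifts. When $G$ is infinite, they are exactly the shifts of finite type in which no configuration can be perturbed near two different ends of $G$. We deduce the dynamical structure of the generic shift and the homeomorphism type of the space, whose Cantor-Bendixson rank is one. We also prove a converse: a hyperbolic or CAT(0) group has a dense set of isolated shifts if and only if it is virtually free, and this happens if and only if it has a generic action on the Cantor set.
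\end{abstract}

\vspace{1cm}

Baire category gives a meaning to the question of what a typical dynamical system looks like: a property is \textit{generic} when the systems which satisfy it contain a dense $G_\delta$ set. This point of view goes back to Oxtoby and Ulam~\cite{OU} and to Halmos~\cite{Halmos}. On the Cantor set, the answer depends strongly on the acting group. Kechris and Rosendal~\cite{KR} found a comeager conjugacy class among actions of $\Z$, and Kwiatkowska~\cite{Kwi} did so for free groups of finite rank. Hochman~\cite{Hochman} proved that there is none for $\Z^d$, $d\ge2$. A group which has such a class is said to have the \textit{strong topological Rokhlin property}.

This text deals with the space $\Sh(G)$ of shifts over a finitely generated group $G$, with the Hausdorff topology. Some generic properties are known for large classes of groups, such as zero entropy when $G$ is amenable~\cite{FT}. A complete description was obtained for $G=\Z$ by Pavlov and Schmieding~\cite{PS}. They proved that isolated shifts are dense, so that the generic properties are precisely the properties shared by all isolated shifts, and they recognized these shifts on their Rauzy graphs. They left open the case of other groups.

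Gangloff and N\'u\~nez~\cite{GN} took up this problem for $\Z^d$. They characterized isolated shifts through maximal subsystems, and singled out two quantities which govern genericity: the closure of the set of isolated points, and the Cantor-Bendixson rank. For $d\ge2$ the closure is not the whole space~\cite{Doucha} and the rank is infinite~\cite{GN}. One is thus led to ask for which groups the picture of Pavlov and Schmieding survives.

The closest earlier result is due to Doucha~\cite{Doucha}. He proved that the strong topological Rokhlin property is equivalent to the density of certain sofic shifts, called projectively isolated, and he established it for free products of finite and cyclic groups. Related results on minimal actions of free groups appear in~\cite{DMT}. Projectively isolated shifts need not be isolated, nor of finite type, so that their density does not describe the generic shift. To our knowledge, density of isolated shifts was not known for any group which is not virtually cyclic.

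\begin{thmx}\label{thm:A}
If $G$ is a finitely generated virtually free group, isolated points are dense in $\Sh(G)$. Hence a property is generic in $\Sh(G)$ if and only if every isolated shift satisfies it.
\end{thmx}

We identify these shifts using the space $\partial G$ of ends of $G$. A configuration $x$ of a shift $X$ is \textit{flexible} at an end $\xi$ if, for every neighborhood of $\xi$, there is another configuration of $X$ which differs from $x$ only in this neighborhood. We write $X'$ for the set of non-isolated configurations of $X$.

\begin{thmx}\label{thm:B}
Let $G$ be an infinite, finitely generated, virtually free group. A shift $X\in\Sh(G)$ is isolated if and only if it is of finite type and satisfies the following conditions, which are equivalent for shifts of finite type:
\begin{enumerate}[(i)]
\item no configuration of $X$ is flexible at two different ends;
\item $X$ has finitely many subsystems;
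\item there is a continuous, equivariant, finite-to-one map $X'\to\partial G$.
\end{enumerate}
\end{thmx}

Condition (i) plays the role of the no-middle-cycle property of~\cite{PS}. Condition (ii) is not necessary for isolation over $\Z^2$~\cite[Section 2.3]{GN}. When $G$ is not virtually cyclic, it follows that a generic shift consists of finitely many orbits of isolated configurations together with a finite-to-one extension of the boundary action, possibly empty (Corollary~\ref{cor.dynamics}). Generic transitive shifts and generic minimal shifts are isolated as well (Corollary~\ref{cor.transitive}). The topology of the whole space can also be determined.

\begin{thmx}\label{thm:C}
Let $G$ be an infinite, finitely generated, virtually free group, and $\A$ an alphabet with at least two symbols. The space of $G$-shifts on $\A$ is homeomorphic to the union of the middle-thirds Cantor set and the midpoints of the removed intervals. The Cantor-Bendixson rank of $\Sh(G)$ is one.
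\end{thmx}

In the main classes of non-positively curved groups, no other group satisfies Theorem~\ref{thm:A}.

\begin{thmx}\label{thm:D}
For a group $G$ which is hyperbolic or CAT(0), the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is virtually free;
\item isolated points are dense in $\Sh(G)$;
\item $G$ has the strong topological Rokhlin property.
\end{enumerate}
\end{thmx}

Carrasco-Vargas~\cite{CV} proved that (iii) fails for a recursively presented group which carries a shift of finite type without computable configurations. Such shifts are known on several classes of groups, including cocompact Fuchsian groups~\cite{BCV,BCVT}. We use his argument and observe that a seeded shift is enough, which makes a geometric criterion available. We claim no priority for the implication (i)$\Rightarrow$(iii) by itself. Whether Theorem~\ref{thm:D} holds for all finitely presented groups is not decided here. \bigskip

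The main difficulty lies in Theorem~\ref{thm:A}. Over $\Z$, one extends a word in both directions towards periodic orbits. Over a free group there may be no finite orbit at all. One can still extend a pattern outwards along the tree with a finite automaton, an idea which comes from the theory of regular trees (see~\cite{MS}) and which underlies Doucha's construction. The resulting shift is sofic, because the direction towards the initial pattern is hidden. It cannot be recorded on an additional layer, since we have to stay in a prescribed shift of finite type. We show that wherever this direction matters, the shift leaves enough freedom to emit a periodic signal which differs from its mirror image. The direction can then be read locally. \bigskip

Section~\ref{section.background} fixes the notation and explains how to cut configurations along a tree. Theorem~\ref{thm:B} is proved in Section~\ref{section.characterization} and Theorem~\ref{thm:A} in Section~\ref{section.density}. Section~\ref{section.structure} contains Theorem~\ref{thm:C} and the description of generic shifts. Theorem~\ref{thm:D} is proved in Section~\ref{section.converse}, and Section~\ref{section.questions} lists some remaining questions.

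\section{Background\label{section.background}}

\subsection{Shifts}

Let $G$ be a finitely generated group and $\A\subset\Z$ a finite alphabet. The group acts on $\A^G$ by $(gx)_h=x_{g^{-1}h}$. A \textit{shift} is a non-empty closed invariant subset of $\A^G$, and a \textit{subsystem} of a shift is a shift contained in it. For a finite set $U\subset G$, we write $\La_U(X)$ for the set of restrictions to $U$ of the configurations of $X$. The shift $X$ is \textit{of finite type} if, for some finite $U$, it contains every $x$ such that $(gx)|_U\in\La_U(X)$ for all $g\in G$.

We denote by $\Sh(G,\A)$ the set of shifts contained in $\A^G$, and by $\Sh(G)$ the union of these sets. The sets $\{Y:\La_U(Y)=\La_U(X)\}$, for $U$ finite, form a basis of neighborhoods of $X$ for the Hausdorff topology. Each $\Sh(G,\A)$ is a compact, metrizable, zero-dimensional, open subset of $\Sh(G)$. The next lemma is stated for $\Z^d$ in~\cite[Section 2.2]{GN}.

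\begin{lemma}\label{lemma.basic}
Isolated shifts are of finite type. The subsystems of a shift of finite type form an open set. In particular, if there are finitely many of them, they are all isolated.
\end{lemma}

\begin{proof}
The neighborhood of $X$ defined by $U$ contains the shift of finite type whose allowed patterns are those of $\La_U(X)$. If $U$ defines the shift of finite type $X$ and $Y\subset X$, the neighborhood of $Y$ defined by $U$ consists of subsystems of $X$.
\end{proof}

\subsection{Virtually free groups}

Theorem~\ref{thm:A} is trivial for finite groups. \textit{Until the end of Section~\ref{section.structure}, $G$ is infinite, finitely generated and virtually free.} By~\cite{KPS}, it acts on a locally finite tree $T$ with finite vertex stabilizers and finitely many orbits of vertices. We fix a vertex $o$ and identify $\partial G$ with the space of ends of $T$, which has at least two points.

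Edges are oriented, and $\bar e$ is the reverse of $e$. The \textit{half-tree} $T_e$ is the set of vertices which are closer to the terminal vertex of $e$ than to its initial vertex. The edge $e$ \textit{points to} the ends of $T_e$. Its \textit{children} are the edges other than $\bar e$ which leave its terminal vertex. This defines \textit{descendants}, \textit{ancestors} and \textit{generations}, the edge $e$ itself being of generation $0$. A \textit{path} is a sequence of edges, each of which is a child of the previous one, and a \textit{line} is a path indexed by $\Z$.

Given an integer $r\ge1$, the \textit{bag} of radius $r$ at a vertex $v$ is the finite set
\[B_v:=\{g\in G:\dist(go,v)\le r\}.\]
We have $gB_v=B_{gv}$. For a shift $Y$, let $Y^{[r]}$ be the set of configurations $x$ such that $x|_{B_v}\in\La_{B_v}(Y)$ for all $v$. This is a shift of finite type which contains $Y$, and $Y$ is of finite type exactly when $Y=Y^{[r]}$ for all large $r$. Let $\Nb_r(Y)$ be the set of shifts which have the same patterns as $Y$ on all bags of radius $r$. These sets form a basis of neighborhoods of $Y$. The elements of $\Nb_r(Y)$ are subsystems of $Y^{[r]}$, and $\Nb_r(Y)=\Nb_r(Y^{[r]})$.

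\begin{definition}
A configuration $x$ of a shift $X$ is \textbf{flexible} at the end $\xi$, in $X$, if for every edge $e$ pointing to $\xi$ there is $x'\in X\setminus\{x\}$ such that $x'_g=x_g$ whenever $go\notin T_e$.
\end{definition}

A configuration which is flexible at $\xi$ in $X$ remains so in every larger shift.

\subsection{Branches and states}

Fix $r$ and a shift $Z$ such that $Z=Z^{[r]}$. For an edge $e$ from $u$ to $v$, set $H_e:=\bigcup_{w\in T_e}B_w$. Since balls of $T$ are connected, $H_e\cap H_{\bar e}=B_u\cap B_v$.

For $x\in Z$, the \textit{branch} of $x$ at $e$ is the pair $x^e:=(e,x|_{H_e})$, and its \textit{state} is the pair $(e,x|_{B_u\cap B_v})$. A branch $b$ at $e$ determines a \textit{sub-branch} $b^f$ at each descendant $f$ of $e$. For $n\ge1$, its \textit{prefix of depth $n$} is its restriction to the bags $B_w$ with $w\in T_e$ and $\dist(w,v)<n$. Its prefix of depth $0$ is its state. Two branches at $e$ \textit{agree to depth $n$} if they have the same prefix of depth $n$. In this case they have the same states at all edges of generation at most $n$.

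The group acts on branches and on states, and there are finitely many orbits of states. We write $\Br(s)$ for the compact set of branches whose state is $s$.

\begin{lemma}[Gluing]\label{lemma.gluing}
Let $x\in Z$, and consider edges whose half-trees are pairwise disjoint. If the branch of $x$ at each of these edges is replaced with a branch having the same state, the result is a configuration of $Z$. The bags at vertices outside these half-trees are not modified.
\end{lemma}

\begin{proof}
The replacement at $e$ only affects $H_e\setminus H_{\bar e}$, which meets no bag $B_w$ with $w\notin T_e$. On each bag, the result thus coincides with $x$ or with one of the new branches.
\end{proof}

Sub-branches of a branch can be replaced in the same way, and this can be done recursively. Suppose that finitely many branches $\gamma_i$ are given. In each $\gamma_i$, choose some edges $f$ of one positive generation and, for each of them, an index $j_f$ and $g_f\in G$ which sends the state of $\gamma_{j_f}$ to the state of $\gamma_i^f$. Then there are branches $\beta_i$ such that $\beta_i$ is obtained from $\gamma_i$ by putting $g_f\beta_{j_f}$ at each chosen edge $f$. To see this, iterate the replacement starting from the $\gamma_i$: after $n$ steps, the prefixes of depth $n$ no longer change.

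\begin{definition}
A branch is \textbf{isolated at depth $n$} if no other branch agrees with it to depth $n$, and \textbf{isolated} if this holds for some $n$. A state $s$ is \textbf{rigid} if $\Br(s)$ is a singleton, and \textbf{perfect} if $\Br(s)$ contains no isolated branch. An edge is called rigid or perfect in a configuration, or in a branch, when the state at this edge is.
\end{definition}

\section{Characterization of isolated points\label{section.characterization}}

The shift $Z=Z^{[r]}$ is still fixed.

\subsection{Auxiliary results}

\begin{lemma}\label{lemma.states}
Let $x\in Z$ and let $e$ be an edge.
\begin{enumerate}[(a)]
\item If a descendant of $e$ is not rigid in $x$, neither is $e$.
\item If $x^e$ is isolated at depth $n$, all its sub-branches are isolated, and the descendants of $e$ of generation at least $n$ are rigid in $x$.
\item If $e$ is perfect in $x$, so is one of its children.
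\item The configuration $x$ is flexible at $\xi$ if and only if no edge pointing to $\xi$ is rigid in $x$. It is enough to check this along one ray going to $\xi$. In this case, no branch of $x$ at an edge pointing to $\xi$ is isolated.
\item The configuration $x$ is isolated in $Z$ if and only if it is flexible at no end.
\end{enumerate}
\end{lemma}

\begin{proof}
By gluing, the open set of branches which agree with $x^e$ to depth $1$ is homeomorphic to the product of the sets $\Br(s)$, where $s$ runs over the states of $x$ at the children of $e$. This yields (a), (c) and the first part of (b). The second part of (b) holds because a replacement at an edge of generation at least $n$ preserves the prefix of depth $n$.

If $e$ is not rigid, a replacement at $e$ modifies $x$ only at elements $g$ with $go\in T_e$. Conversely, if $f$ is a distant descendant of $e$, a modification of $x$ confined to $\{g:go\in T_f\}$ preserves the state at $e$, and shows that $e$ is not rigid. With (a) and (b), this gives (d).

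If $x$ has a flexible end, it is clearly not isolated. Otherwise, by (a), (d) and K\"onig's lemma, only finitely many of the edges directed away from $o$ are not rigid. Then $x$ is determined by finitely many bags.
\end{proof}

By (d), $x$ is flexible at two different ends if and only if there is a line all of whose edges are non-rigid in $x$, in both directions. We call such a line a \textit{middle line}.

\begin{definition}
A \textbf{family} is a $G$-invariant set of branches which consists of finitely many orbits and contains the sub-branches of its members. It is \textbf{complete} if it meets $\Br(s)$ for every state $s$. For a family $\cH$ we set
\[Z_\cH:=\{x\in Z:\text{for every edge } e,\ x^e\in\cH\text{ or }x^{\bar e}\in\cH\}.\]
\end{definition}

Since stabilizers are finite, a family has finitely many members at each edge. Therefore $Z_\cH$ is closed and invariant.

\begin{lemma}\label{lemma.complete}
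If $\cH$ is complete, then $Z_\cH\in\Nb_r(Z)$.
\end{lemma}

\begin{proof}
Take $x\in Z$ and a vertex $v$. Replace the branches at the edges which leave $v$ with members of $\cH$. The result is in $Z_\cH$ and coincides with $x$ on $B_v$.
\end{proof}

\begin{lemma}\label{lemma.calm}
There are families $\cI\subset\cC$ such that $\cC$ is complete, the members of $\cI$ are isolated, and every member of $\cC$ whose state is not perfect belongs to $\cI$.
\end{lemma}

\begin{proof}
Choose a representative in each orbit of states. For each representative which is not perfect, choose an isolated branch. Let $\cI$ consist of the translates of these branches and of their sub-branches. By Lemma~\ref{lemma.states}(b), all are isolated, and they form finitely many orbits because there are finitely many orbits of branches with a rigid state.

For each perfect representative $s$, define recursively $\alpha(s)\in\Br(s)$ as follows. Start with any branch in $\Br(s)$. At each child which is not perfect put a member of $\cI$, and at each perfect child put a translate of the appropriate $\alpha(s')$. Let $\cC$ be the union of $\cI$ and the orbits of the branches $\alpha(s)$.
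\end{proof}

We fix $\cI$ and $\cC$. In a member of $\cC$, an edge which is not perfect has no perfect descendant.

\subsection{Shifts without middle lines}

\begin{proposition}\label{prop.finite}
Assume that no configuration of $Z$ has a middle line. Then the isolated configurations of $Z$ form finitely many orbits, $Z$ has finitely many subsystems, and there is a continuous equivariant map $Z'\to\partial G$ whose fibers have bounded cardinality.
\end{proposition}

\begin{proof}
By compactness, and since there are finitely many orbits of edges, there is $\ell$ such that no configuration has a path of $\ell$ edges which are non-rigid in both directions.

\textbf{Isolated configurations.} Let $x$ be isolated. For a vertex $v$, let $h(v)$ be the maximal length of a path of non-rigid edges starting from $v$. It is finite by Lemma~\ref{lemma.states}(d,e). Suppose that $h(v)\ge\ell$, and let $e_1,\ldots,e_{h(v)}$ be such a path. Then $\bar e_1$ is rigid, since otherwise no $\bar e_i$ would be rigid by Lemma~\ref{lemma.states}(a). Hence $h$ takes a smaller value at the terminal vertex of $e_1$. It follows that $h(v)<\ell$ for some $v$, and then $x$ is determined by the bags at distance at most $\ell$ from $v$. This leaves finitely many orbits.

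\textbf{Other configurations.} Each $x\in Z'$ is flexible at exactly one end $\xi(x)$. Every edge $e$ directed away from $\xi(x)$ is rigid in $x$. Otherwise the path of $\ell$ edges which comes from $\xi(x)$ and ends with $e$ would be non-rigid in both directions.

The map $\xi$ is equivariant. Its graph is closed by Lemma~\ref{lemma.states}(d), so it is continuous. Consider finitely many distinct configurations with the same image $\eta$. Let $e$ be directed away from $\eta$ and far along a ray going to $\eta$. Their branches at $e$ are distinct and have rigid states, so these states are distinct. The cardinality of a fiber is thus bounded by the maximal number of states at an edge.

\textbf{Subsystems.} Let $Y_1,Y_2$ be subsystems which contain the same isolated configurations of $Z$, and in which the same rigid states occur. Let $x\in Y_1\cap Z'$. For every $e$ directed away from $\xi(x)$, the state of $x$ at $e$ is rigid and occurs in $Y_2$, so $x|_{H_e}$ extends to a configuration of $Y_2$. These sets $H_e$ exhaust $G$, whence $x\in Y_2$. By symmetry $Y_1=Y_2$. A subsystem is therefore determined by a subset of a fixed finite set of orbits.
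\end{proof}

\subsection{Shifts with a middle line}

\begin{proposition}\label{prop.continuum}
Assume that some configuration of $Z$ has a middle line. Then $\Nb_r(Z)$ has the cardinality of the continuum, and there is no continuous, equivariant, finite-to-one map $Z'\to\partial G$.
\end{proposition}

\begin{proof}
\textbf{A periodic middle line.} Let $(e_i)$ be a middle line of $x$. There are $i<j$ and $g\in G$ which sends the state of $x$ at $e_i$ to its state at $e_j$. The translates of the path $e_i,\ldots,e_{j-1}$ by the powers of $g$ form a line, the \textit{axis}, and the translates of $D:=T_{e_i}\setminus T_{e_j}$ partition the vertices. At each edge which leaves the axis from a vertex of $D$, replace the branch of $x$ with a member of $\cC$. By gluing, there is $y\in Z$ which coincides with $g^kx$ on the bags of $g^kD$, for all $k\in\Z$. Then $gy=y$, the axis is a middle line of $y$, and the branches of $y$ which leave the axis are in $\cC$.

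Set $e:=e_i$. Since $e$ is not rigid, there is a branch $b^+\neq y^e$ with the same state as $y^e$. By gluing we may assume that its sub-branches of large generation are in $\cC$. Choose $b^-\ne y^{\bar e}$ in the same way. For $k\ge1$, let $z_k$ be obtained from $y$ by putting $g^kb^+$ at $g^ke$ and $g^{-k}b^-$ at $g^{-k}\bar e$.

\textbf{Many subsystems.} Let $\cH$ consist of $\cC$, the translates of the branches of $y$ along the axis in both directions, and the translates of $b^+$, $b^-$ and their sub-branches. This is a complete family. Say that an edge is \textit{bad} in a configuration if neither of its two branches is in $\cH$. This is an open condition. The bad edges of $z_k$ all lie on the segment of the axis between $g^{-k}e$ and $g^ke$.

We claim that for every $I\subset\{1,2,\ldots\}$ the set
\[Y_I:=Z_\cH\cup\bigcup_{k\in I}Gz_k\]
is closed. Suppose that $h_nz_{k_n}\to z$ with $k_n\in I$, and that $z$ has a bad edge $f$. For large $n$, the edge $h_n^{-1}f$ is bad in $z_{k_n}$. If $k_n$ takes some value $k$ infinitely often, then along this subsequence $h_n$ takes finitely many values, and $z\in Gz_k$. Otherwise $k_n\to\infty$. After extracting a subsequence and possibly reversing $f$, the edge $h_n^{-1}f$ is directed towards an extremity of the segment whose distance from it tends to infinity. Then $z^f$ agrees to arbitrary depth with members of $\cH$. Hence $z^f\in\cH$, a contradiction. This proves the claim, and $Y_I\in\Nb_r(Z)$ by Lemma~\ref{lemma.complete}.

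The branches $z_k^e$ differ from $y^e$ and converge to it. So they are not in $\cH$ when $k$ is large, and likewise for $\bar e$. Thus $e$ is bad in infinitely many distinct configurations $z_k$. On the other hand, $e$ is bad in only finitely many translates of any given $z_k$. The $z_k$ therefore represent infinitely many orbits outside $Z_\cH$, and there are continuum many sets $Y_I$.

\textbf{Maps to the boundary.} Let $\varphi:Z'\to\partial G$ be continuous and equivariant. We have $y\in Z'$, and $\varphi(y)$ is fixed by $g$. It is thus the attracting end $\omega^+$ or the repelling end $\omega^-$ of $g$. By symmetry, assume that it is $\omega^+$. Let $y^-$ be obtained from $y$ by putting $b^-$ at $\bar e$. It is flexible at $\omega^+$, so it is in $Z'$. The configurations $g^{-k}y^-$ differ from $y$ and converge to $y$. If $\varphi(y^-)\ne\omega^+$, then $g^{-k}\varphi(y^-)\to\omega^-$, which contradicts continuity. Hence all the $g^{-k}y^-$ are sent to $\omega^+$, and this fiber is infinite.
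\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lemma.basic} we may assume that $X$ is of finite type, so that $X=X^{[r]}$ for all large $r$. If (i) holds, Proposition~\ref{prop.finite} gives (ii) and (iii), and $X$ is isolated by Lemma~\ref{lemma.basic}. If (i) fails, Proposition~\ref{prop.continuum} applies for all large $r$. Then (ii) and (iii) fail and $X$ is not isolated.
\end{proof}

\begin{example}
Let $G$ be free of rank two and $T$ its Cayley tree. For an end $\xi$, write at each vertex the first letter of the ray from this vertex to $\xi$. These configurations form a shift of finite type, conjugate to the action on $\partial G$: the rule is that along each edge exactly one endpoint points to the other. The configuration attached to $\xi$ is flexible at $\xi$ only, so the shift is isolated. In contrast with isolated $\Z$-shifts, it is uncountable and has no finite orbit.
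\end{example}

\section{Density of isolated points\label{section.density}}

We keep $Z=Z^{[r]}$, and look for an isolated shift of the form $Z_\cH$ with $\cH$ complete.

\subsection{Irreversible families}

\begin{definition}
A family $\cH$ is \textbf{irreversible} if there is no pair consisting of $y\in Z$ and a line $(e_i)$ such that all the branches $y^{e_i}$ and $y^{\bar e_i}$ are non-isolated members of $\cH$.
\end{definition}

\begin{proposition}\label{prop.irreversible}
If $\cH$ is complete and irreversible, then $Z_\cH$ is isolated.
\end{proposition}

\begin{proof}
Every large enough $\ell\ge1$ has the following properties.
\begin{enumerate}[(1)]
\item Two members of $\cH$ which agree to depth $\ell$ are equal.
\item The isolated members of $\cH$ are isolated at depth $\ell$.
\item There is no pair consisting of $y\in Z$ and a path $f_0,\ldots,f_\ell$ such that each of the branches $y^{f_i}$ and $y^{\bar f_i}$ agrees to depth $\ell$ with a non-isolated member of $\cH$.
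\end{enumerate}
The first two hold because $\cH$ has finitely many orbits. If (3) failed for arbitrarily large $\ell$, we could translate the middle edges of the paths into a finite set and extract a limit. As $\cH$ has finitely many members at each edge, this limit would contradict irreversibility.

Fix such an $\ell$, and set $R:=2\ell+1$ and $X:=(Z_\cH)^{[r+R]}$. This is a shift of finite type with $Z_\cH\subset X\subset Z$. For $y\in X$ and every vertex $w$, some configuration of $Z_\cH$ coincides with $y$ on all the bags $B_u$ with $\dist(u,w)\le R$. We call it a \textit{model} of $y$ at $w$. Bags, branches and states still refer to $Z$ and to the radius $r$.

\medskip
\noindent\textbf{Claim.} \textit{Let $y\in X$ be flexible in $Z$ at an end of $T_{\bar e}$. If $y^e$ agrees to depth $2\ell$ with $b\in\cH$, then $y^e=b$.}
\medskip

Suppose not, and let $m\ge2\ell$ be the largest depth to which they agree. Take an edge of generation $m$ whose terminal bag carries a disagreement. Let $f_0,\ldots,f_\ell$ be its ancestors of generations $m-2\ell,\ldots,m-\ell$, and set $f:=f_\ell$. Each $y^{f_i}$ agrees with $b^{f_i}$ to depth $\ell$, while $y^f$ and $b^f$ do not agree to depth $\ell+1$. By (2), $b^f$ is not isolated. By Lemma~\ref{lemma.states}(b), no $b^{f_i}$ is isolated.

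Let $x$ be a model of $y$ at the terminal vertex of $f$. If $x^f\in\cH$, then $x^f=b^f$ by (1). This is impossible because $x^f$ and $y^f$ agree to depth $\ell+1$. Hence $x^{\bar f}\in\cH$, and so its sub-branches $x^{\bar f_i}$ are in $\cH$. Each $x^{\bar f_i}$ agrees with $y^{\bar f_i}$ to depth $\ell$. The latter branch is not isolated, since $\bar f_i$ points to an end at which $y$ is flexible. By (2), $x^{\bar f_i}$ is not isolated either. The path $f_0,\ldots,f_\ell$ contradicts (3), and the claim is proved.

\medskip
Suppose now that some $y\in X$ is flexible in $X$ at two different ends. Take an edge of the line which joins them, and a model of $y$ at one of its endpoints. For one orientation $e$ of this edge, $y^e$ agrees to depth $2\ell$ with some $b\in\cH$. By flexibility at the end to which $e$ points, there is $y'\in X\setminus\{y\}$ such that ${y'}^{\bar e}=y^{\bar e}$ and ${y'}^e$ agrees with $y^e$ to depth $2\ell$. By Lemma~\ref{lemma.states}(d), both $y$ and $y'$ are flexible in $Z$ at the other end. The claim gives ${y'}^e=b=y^e$, so $y'=y$, a contradiction.

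By Theorem~\ref{thm:B}, $X$ has finitely many subsystems. One of them is $Z_\cH$, which is thus isolated by Lemma~\ref{lemma.basic}.
\end{proof}

\subsection{Construction of a signal}

We now build a family whose members follow $\cC$ for long periods, and depart from it at prescribed times.

Let $\kappa$ be the number of orbits in $\cC$, and $K$ the maximal order of the stabilizer of an edge. A member $c$ of $\cC$ is \textit{thin} if each of its generations contains exactly one perfect edge. Let $M\ge1$, and let $f$ be the perfect edge of generation $M$ of a thin branch $c$. The vertices involved in a prefix of depth $M$ at $\bar f$ all belong to the half-tree which carries $c$. Hence $c$ determines such a prefix, which we call the \textit{rear view} of $c$.

\begin{definition}
A prefix of depth $M$ is \textbf{plain} if it is the prefix of a member of $\cC$, or the rear view of a thin member of $\cC$.
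\end{definition}

Plain prefixes form at most $2\kappa$ orbits. At any given edge there are thus at most $2\kappa K$ of them, whatever the value of $M$. A perfect state has infinitely many branches, and there are finitely many orbits of states. We can therefore fix $M$ such that \textit{every perfect state has a branch whose prefix of depth $M$ is not plain.}

\begin{notation}
Set $C:=3M+2\kappa$, $N:=3C$ and
\[P:=\{0,N,3N\}+6N\Z.\]
The gaps of $P$ are successively $N,2N,3N,N,2N,3N,\ldots$ An integer $t$ is \textbf{quiet} if $t-m\notin P$ for all $1\le m<M$. In particular the elements of $P$ are quiet. We set $\tau(t):=\min\{n\ge0:t+n\in P\}$.
\end{notation}

\begin{lemma}\label{lemma.signal}
There are $G$-invariant sets of branches $\cB_t$, $t\in\Z$, each consisting of finitely many orbits, such that $\cB_{t+6N}=\cB_t$ and:
\begin{enumerate}[(B1)]
\item the sub-branches of generation $1$ of a member of $\cB_t$ are in $\cB_{t+1}$;
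\item if $t$ is quiet, a member of $\cB_t$ whose state is not perfect is isolated;
\item if $t$ is quiet, each member of $\cB_t$ agrees to depth $\tau(t)$ with a member of $\cC$;
\item if $t\in P$, a member of $\cB_t$ whose state is perfect has a non-plain prefix of depth $M$;
\item $\cB_0$ meets $\Br(s)$ for every state $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ range over representatives of the orbits of perfect states. Choose a branch in $\Br(s)$ whose prefix of depth $M$ is not plain, and replace its sub-branches of generation $M$ with members of $\cC$. Call the result $\gamma(s)$.

Set $(p_0,p_1,p_2,p_3):=(0,N,3N,6N)$. For $k\in\{0,1,2\}$, define recursively $\beta_k(s)$ from $\gamma(s)$ as follows. At each perfect edge of generation $p_{k+1}-p_k$, put a translate of the appropriate $\beta_{k+1}(s')$, with the convention $\beta_3=\beta_0$. For $p_k\le t<p_{k+1}$, let $\cB_t$ consist of $\cI$ and of the translates of the sub-branches of generation $t-p_k$ of the $\beta_k(s)$. Extend this definition periodically.

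The sub-branches of $\gamma(s)$ of generation at least $M$ are in $\cC$. Those whose state is not perfect are in $\cI$. They have no perfect descendant, so they are left unchanged in $\beta_k(s)$. This gives (B1) and (B2). The others are modified only from their own generation $\tau(t)$ on, which gives (B3) when $t\notin P$. For $t\in P$, (B3) holds because $\cC$ is complete. Finally, (B4) and (B5) hold by construction.
\end{proof}

By (B1) and (B5), $\cB:=\bigcup_t\cB_t$ is a complete family. A branch with a perfect state reveals, up to a bounded error, the time remaining before the next element of $P$.

\begin{lemma}\label{lemma.clock}
Let $t_1,t_2$ be quiet. If a branch with a perfect state belongs to $\cB_{t_1}\cap\cB_{t_2}$, then $|\tau(t_1)-\tau(t_2)|<M$.
\end{lemma}

\begin{proof}
Call this branch $b$. By Lemma~\ref{lemma.states}(c), it has a perfect edge $f$ of generation $\tau(t_1)$. By (B1) and (B4), $b^f$ agrees to depth $M$ with no member of $\cC$. Since $\cC$ is closed under sub-branches, $b$ agrees to depth $\tau(t_1)+M$ with no member of $\cC$. By (B3), $\tau(t_2)<\tau(t_1)+M$. The other inequality is symmetric.
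\end{proof}

\subsection{The signal cannot be read backwards}

\begin{proposition}\label{prop.signal}
The family $\cB$ is irreversible.
\end{proposition}

\begin{proof}
Suppose that all the branches of $y\in Z$ along a line $(e_i)$, in both directions, are non-isolated members of $\cB$. For each $i$, choose $t_i$ modulo $6N$ with $y^{e_i}\in\cB_{t_i+i}$. Some value of $t_i$ occurs for arbitrarily negative $i$, and by (B1) it is then valid for all $i$. We argue similarly in the other direction, and obtain integers $t,t'$ such that
\[y^{e_i}\in\cB_{t+i}\qquad\text{and}\qquad y^{\bar e_i}\in\cB_{t'-i}\qquad\text{for all }i\in\Z.\]
Set $P^+:=\{i:t+i\in P\}$ and $P^-:=\{i:t'-i\in P\}$. We prove that \textit{every element of $P^+$ is at distance at most $C$ from $P^-$.} After reindexing the line, assume for contradiction that $t\in P$ and $P^-\cap[-C,C]=\emptyset$. Then $\tau(t')>C$, and
\begin{equation}\label{eq.backward}
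t'-i\text{ is quiet and }\tau(t'-i)=\tau(t')+i\qquad\text{for }0\le i\le C-M+1.
\end{equation}
Since the gaps of $P$ are at least $3C$, we also have
\begin{equation}\label{eq.forward}
t+i+1\text{ is quiet and }\tau(t+i+1)=\tau(t+1)-i\qquad\text{for }M\le i\le C-M.
\end{equation}

\textbf{Step 1: few perfect edges leave the line.} Let $v_i$ be the terminal vertex of $e_i$. Say that $v_i$ is a \textit{fork} if some edge which leaves the line at $v_i$ is perfect in $y$. Such an edge is a child of both $e_i$ and $\bar e_{i+1}$, so its branch lies in $\cB_{t+i+1}\cap\cB_{t'-i}$. If $M\le i\le C-M$, then \eqref{eq.backward}, \eqref{eq.forward} and Lemma~\ref{lemma.clock} give
\[|\tau(t+1)-\tau(t')-2i|<M.\]
In this range, the indices of forks are therefore confined to a block of at most $M$ consecutive integers. The range contains $M+2\kappa+1$ integers. Hence there is $j$ with $M+\kappa-1\le j\le C-M$ such that none of $v_j,v_{j-1},\ldots,v_{j-\kappa+1}$ is a fork.

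\textbf{Step 2: the backward branch looks thin.} By \eqref{eq.backward} and (B3), the branch $y^{\bar e_{j+1}}$ agrees to depth $C+j$ with some $c\in\cC$. By \eqref{eq.backward} and (B2), the edges $\bar e_{j+1},\ldots,\bar e_0$ are perfect in $y$, and thus in $c$. In $c$, an edge which is not perfect has no perfect descendant. By Step 1, each of the generations $0,\ldots,\kappa$ of $c$ then contains exactly one perfect edge.

Two of the sub-branches of $c$ at these $\kappa+1$ edges, say of generations $a<a'$, are in the same orbit. For every $n\ge0$, the generations $a+n$ and $a'+n$ of $c$ thus contain equally many perfect edges. It follows that $c$ is thin.

\textbf{Step 3: the forward prefix is plain.} The sub-branch $c^{\bar e_M}$ is a thin member of $\cC$, and its perfect edge of generation $M$ is $\bar e_0$. Its rear view is a prefix at $e_0$. It involves vertices at distance less than $j+M$ from $v_j$, on whose bags $c$ and $y$ coincide. So the prefix of depth $M$ of $y^{e_0}$ is plain. But $t\in P$, and $e_0$ is perfect in $y$ by (B2). This contradicts (B4).

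\medskip
Reversing the line, we see that every element of $P^-$ is also at distance at most $C$ from $P^+$. All gaps are multiples of $N>2C$. Matching each element of $P^+$ with the closest element of $P^-$ is therefore an increasing bijection. It changes each gap by at most $2C$, so it preserves gaps. However, a gap $N$ is followed by a gap $2N$ in $P^+$, and by a gap $3N$ in $P^-$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y\in\Sh(G)$ and $r\ge1$, and apply the above to $Z:=Y^{[r]}$. The shift $Z_\cB$ belongs to $\Nb_r(Z)=\Nb_r(Y)$ by Lemma~\ref{lemma.complete}. It is isolated by Propositions~\ref{prop.irreversible} and~\ref{prop.signal}. The isolated points thus form a dense open set, and every dense set contains them.
\end{proof}

\section{The topological structure of $\Sh(G)$\label{section.structure}}

\subsection{Homeomorphism type}

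We use the following theorem of Pe\l czy\'nski~\cite{Pel}. Up to homeomorphism, there is only one compact metrizable zero-dimensional space whose isolated points are dense and whose non-isolated points form a Cantor set.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Y$ be a non-isolated shift and $r\ge1$. Some configuration of $Y^{[r]}$ has a middle line, since otherwise $Y$ would be isolated by Proposition~\ref{prop.finite} and Lemma~\ref{lemma.basic}. By Proposition~\ref{prop.continuum}, $\Nb_r(Y)$ is uncountable. There are only countably many isolated points, so $Y$ is a limit of other non-isolated points.

The non-isolated points of $\Sh(G,\A)$ thus form a perfect set. It contains the full shift, whose configurations are flexible at every end, so it is a Cantor set. We conclude with Theorem~\ref{thm:A} and Pe\l czy\'nski's theorem.
\end{proof}

\subsection{Generic properties}

\begin{corollary}\label{cor.dynamics}
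Assume that $G$ is not virtually cyclic. A generic $X\in\Sh(G)$ has the following properties.
\begin{enumerate}[(i)]
\item It has finitely many subsystems, and they are all of finite type.
\item The set $X\setminus X'$ consists of finitely many orbits, and $X'$ is empty or a finite-to-one extension of $\partial G$.
\item Each minimal subsystem of $X$ is finite or a finite-to-one extension of $\partial G$.
\item It has finitely many ergodic invariant probability measures, possibly none, and each is carried by a finite orbit.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A} we may assume that $X$ is isolated. Then (i) follows from Theorem~\ref{thm:B} and Lemma~\ref{lemma.basic}. Recall that the action of $G$ on $\partial G$ is minimal and has no invariant probability measure. Minimality and Proposition~\ref{prop.finite} give (ii). A minimal subsystem is contained in $X'$ or has an isolated point, in which case it is finite. This gives (iii). An invariant probability measure gives mass zero to $X'$, so it is carried by the countable set $X\setminus X'$, and (iv) follows.
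\end{proof}

As in~\cite{GN}, a shift is \textit{transitive} when it has a dense $G$-orbit. Over $\Z^2$, isolated points of the space of transitive shifts need not be of finite type~\cite[Section 4.2.3]{GN}. This does not happen here.

\begin{corollary}\label{cor.transitive}
Every transitive (resp.\ minimal) shift is a limit of transitive (resp.\ minimal) shifts which are isolated in $\Sh(G)$. In particular, the generic transitive shift and the generic minimal shift are of finite type. Every shift of finite type contains a minimal shift of finite type.
\end{corollary}

\begin{proof}
The subsystems of an isolated shift are isolated, by Theorem~\ref{thm:B} and Lemma~\ref{lemma.basic}. Let $Y$ be transitive and $r\ge1$. For some $r'\ge r$, there is a pattern $q$ of $Y$, on the bag of radius $r'$ at $o$, which contains a translate of every pattern of $Y$ on a bag of radius $r$. Take an isolated $X\in\Nb_{r'}(Y)$ and $x\in X$ which extends $q$. The orbit closure of $x$ is isolated and belongs to $\Nb_r(Y)$.

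If $Y$ is minimal, we can choose $r'$ so that every pattern of $Y$ on this bag has the property of $q$. Then any minimal subsystem of $X$ belongs to $\Nb_r(Y)$.

Finally, a shift of finite type contains an isolated shift by Lemma~\ref{lemma.basic} and Theorem~\ref{thm:A}. The minimal subsystems of the latter are of finite type.
\end{proof}

\section{Groups which are not virtually free\label{section.converse}}

In this section $G$ is any finitely generated group, with a fixed word metric. Following Doucha, a shift $Y$ is \textit{projectively isolated} if there are a shift of finite type $X$ and a factor map $\varphi:X\to Y$ which sends every subsystem of $X$ close enough to $X$ onto $Y$. Isolated shifts are projectively isolated.

\begin{theorem}[{Doucha~\cite[Theorem A]{Doucha}}]\label{thm.doucha}
A finitely generated group $G$ has the strong topological Rokhlin property if and only if projectively isolated shifts are dense in $\Sh(G,\A)$ for every alphabet $\A$.
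\end{theorem}

\subsection{Computable configurations}

A configuration $y$ is \textit{computable} if its value at the element represented by a word in the generators can be computed from this word. The argument for the next lemma is that of~\cite{CV}.

\begin{lemma}\label{lemma.computable}
Let $G$ be recursively presented and $Y$ projectively isolated. Every symbol which appears in $Y$ is the value at $1_G$ of a computable configuration of $Y$.
\end{lemma}

\begin{proof}
A \textit{coded pattern} is a finite list of pairs (word, symbol). It is \textit{admissible} in a shift if some configuration takes the prescribed values. Equalities between words can be enumerated. By compactness, the coded patterns which are not admissible in a shift of finite type can thus be enumerated, uniformly in a list of forbidden coded patterns.

Let $\varphi:X\to Y$ be as in the definition, and let $U$ be a finite set such that every subsystem of $X$ with the same patterns on $U$ as $X$ maps onto $Y$. Given a coded pattern $q$, the local rule of $\varphi$ provides a finite list of coded patterns which describes its preimage. The pattern $q$ is not admissible in $Y$ exactly when none of these is admissible in $X$. This condition is semi-decidable.

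Let $X_q$ be obtained from $X$ by forbidding this list. If $q$ is not admissible in $Y$, then $X_q=X$. If it is, then $\varphi(X_q)\ne Y$, so some element of the fixed finite set $\La_U(X)$ is not admissible in $X_q$. Admissibility in $Y$ is therefore semi-decidable too, hence decidable. Starting from the given symbol, we assign values to the words one at a time while preserving admissibility. By compactness this defines a configuration of $Y$.
\end{proof}

\subsection{A geometric obstruction}

For $k\in\{1,2\}$, define maps $a,b:\N^2\to\N^2$ by
\[a(i,n):=(i+1,n),\qquad b(i,n):=(ki,n+1).\]
They satisfy $b\circ a=a^k\circ b$. Let $\Gamma_k$ be the graph on $\N^2$ in which each $p$ is joined to $a(p)$ and $b(p)$. Thus $\Gamma_1$ is a Euclidean quadrant, and $\Gamma_2$ is a part of the binary tiling of the hyperbolic plane. As in~\cite{BST}, a map $\Gamma_k\to G$ is \textit{regular} if it is Lipschitz and its fibers have bounded cardinality.

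\begin{theorem}\label{thm.obstruction}
Let $G$ be finitely generated and recursively presented. If there is a regular map from $\Gamma_1$ or $\Gamma_2$ to $G$, then some non-empty open subset of $\Sh(G)$ contains no projectively isolated shift.
\end{theorem}

The proof combines two known devices: seeded computation in the hyperbolic plane~\cite{Robinson}, and the use of pointers to draw a graph on a group~\cite{Jeandel}. See~\cite{Bartholdi} for the unseeded domino problem on hyperbolic groups.

\begin{proof}
There are a finite set $\Theta$ of Wang tiles and $\theta_0\in\Theta$ such that $\Theta$ tiles $\N^2$ with $\theta_0$ in the corner, but admits no computable tiling of this kind. This is the construction of Hanf~\cite{Hanf}, on a one-sided tape. The corner tile starts a Turing machine which is not allowed to halt. The machine has an arbitrary read-only binary sequence on its tape, and it halts exactly when this sequence fails to separate two fixed computably inseparable, computably enumerable sets.

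\textbf{Diagrams.} A \textit{label} is either a tile of $\Theta$, which may carry a flag, or a \textit{wire}, which has the same color of $\Theta$ on its west and east sides. A \textit{diagram} is a labeled set $V$ with two maps $a,b:V\to V$ such that, for all $v\in V$:
\begin{enumerate}[(1)]
\item $b(a(v))=a^k(b(v))$;
\item the east color of $v$ is the west color of $a(v)$;
\item if $v$ is a flagged tile, so is $a(v)$;
\item $b(v)$ is a tile if and only if $v$ is, and then the north color of $v$ is the south color of $b(v)$;
\item if $k=2$, then $a(b(v))$ is a wire.
\end{enumerate}
A \textit{seed} is an element labeled by $\theta_0$ with a flag.

The graph $\Gamma_k$ can be made into a diagram with a seed. Take a tiling with corner $\theta_0$, put its tile $(j,n)$ at the vertex $(k^nj,n)$, flag the row $n=0$, and fill the other vertices with wires.

Conversely, let $v$ be a seed in any diagram. By (1), $b$ sends $a^ib^n(v)$ to $a^{ki}b^{n+1}(v)$. By (3), (4), (5) and induction on $n$, the element $a^ib^n(v)$ is a tile exactly when $k^n$ divides $i$. By (2) and (4), the labels of the elements $a^{k^nj}b^n(v)$, $(j,n)\in\N^2$, form a tiling with corner $\theta_0$.

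\textbf{The shift.} Let $\Gamma_k\to G$ be $L$-Lipschitz with fibers of size at most $Q$. A symbol of our alphabet consists of $Q$ tracks. Each track is blank, or carries a label and two pointers. A pointer is a pair $(s,m)$, where $s\in G$ has length at most $L$ and $1\le m\le Q$. When written at $g$, it designates the track $m$ at $gs$. Let $Z$ be the set of configurations in which the non-blank tracks form a diagram, with $a$ and $b$ given by the two pointers. All these conditions are local, so $Z$ is of finite type.

The regular map lifts to an injection $\Gamma_k\to G\times\{1,\ldots,Q\}$. Hence some configuration of $Z$ contains a seed. The subsystems of $Z$ in which a seed appears thus form a non-empty open set. If one of them were projectively isolated, Lemma~\ref{lemma.computable} would give a computable configuration with a seed at $1_G$. Following its pointers, we would compute a tiling of $\N^2$ with corner $\theta_0$, which is impossible.
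\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Theorem~\ref{thm:A} gives (i)$\Rightarrow$(ii), and Theorem~\ref{thm.doucha} gives (ii)$\Rightarrow$(iii). Assume that $G$ is not virtually free. Hyperbolic and CAT(0) groups are finitely presented. By Theorems~\ref{thm.doucha} and~\ref{thm.obstruction}, it is enough to find a regular map from $\Gamma_1$ or $\Gamma_2$ to $G$.

Suppose that $G$ is hyperbolic. Bonk and Kleiner~\cite{BK} proved that the hyperbolic plane embeds quasi-isometrically in every hyperbolic group which is not virtually free. The map $(i,n)\mapsto2^{-n}(i+\sqrt{-1})$ from $\Gamma_2$ to the upper half-plane is Lipschitz, and it sends distinct vertices to uniformly separated points. Its composition with the embedding is regular.

Otherwise $G$ acts properly and cocompactly on a proper CAT(0) space which is not hyperbolic. By the flat plane theorem~\cite[III.H.1.5]{BH}, this space contains an isometric copy of the Euclidean plane. The space is quasi-isometric to $G$, so we obtain a regular map from $\Gamma_1$.
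\end{proof}

\section{Open questions\label{section.questions}}

\paragraph*{Main question} The hypothesis of Theorem~\ref{thm.obstruction} passes from a finitely generated subgroup to any finitely generated, recursively presented group containing it. It therefore holds for many groups which are neither hyperbolic nor CAT(0). We do not know how far it extends.

\begin{question}
If $G$ is finitely presented and isolated points are dense in $\Sh(G)$, is $G$ virtually free?
\end{question}

By Lemma~\ref{lemma.computable}, it would suffice to find, on every one-ended finitely presented group, a shift of finite type with a symbol which appears in some configuration but in no computable one.

\paragraph*{The Cantor-Bendixson rank} Theorem~\ref{thm:C} shows that the rank is one over infinite virtually free groups, whereas it is infinite over $\Z^2$~\cite{GN}.

\begin{question}
Is there a finitely generated group $G$ such that the Cantor-Bendixson rank of $\Sh(G)$ is finite and greater than one?
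\end{question}

\end{document}
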